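\documentclass[a4paper,USenglish]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\let\oldqed\qed
\renewcommand\qed{\mbox{}\hfill$\oldqed$}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\newcommand{\Val}{\mathbf{Val}}
\newcommand{\aVal}{\mathbf{aVal}}
\newcommand{\cVal}{\mathbf{cVal}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\out}{\mathbf{out}}
\newcommand{\sbo}{\sigma^{\mathrm{sbo}}}
\newcommand{\swo}{\sigma^{\mathrm{swo}}}
\newcommand{\switch}[3]{#1\overset{#2}{\rightarrow}#3}
\newcommand{\PosSLP}{\mathsf{PosSLP}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSPACE}{\mathsf{PSpace}}
\newcommand{\decision}[2]{\par\smallskip\noindent
  \begin{tabular}{@{~~}|@{~}l@{~~}p{.75\linewidth}}
    \textbf{Given:} & #1\\ \textbf{Question:} & #2
  \end{tabular}\par\smallskip}

\begin{document}

\title{Regret Can Be Computed by Repeated Squaring}
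\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  In a discounted-sum game, the regret of an agent is the reward she loses by
  not knowing in advance how her environment will behave.  Cadilhac, P\'erez,
  and van den Bogaard showed that the minimal regret can be compared with a
  given bound in $\coNP^{\NP^\PosSLP}$, hence in $\PSPACE$.  We give a short
  proof of their theorem, which also lowers the bound to
  $\NP^\PosSLP \cap \coNP^\PosSLP$.  It has two steps.  (1)~The bound in the
  input determines one explicit strategy, which meets that bound if any strategy
  does.  (2)~The regret of this strategy is the value of a best path in a graph
  that changes only a few times, and repeated squaring of matrices computes that
  value.  The same two steps let us compute the minimal regret exactly and
  recognize regret-minimal switching strategies.
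\end{abstract}

\section{Introduction}

An agent acting in an environment she does not control is commonly modeled by a
\emph{game on a finite weighted graph}.  Eve, the agent, and Adam, the
environment, move a token along the edges forever, each choosing at their own
vertices.  In a \emph{discounted-sum} game, an edge of weight $w$ crossed at
time $n$ earns Eve $\lambda^n w$, for a given $0<\lambda<1$.  If Eve knows
nothing of Adam's intentions, she may judge a strategy by its \emph{regret}: the
most she could have gained by playing otherwise against the same behavior of
Adam.  This leads to the question: \emph{Does every strategy of Eve have regret
greater than $r$?}

Regret in games on graphs was studied by Filiot, Le Gall, and
Raskin~\cite{fgr10}.  For discounted sums, two works are closest to ours:
\begin{enumerate}
\item Hunter, P\'erez, and Raskin~\cite{hpr16} showed that Eve minimizes her
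  regret by first playing as if Adam were helping, and later as if he were
  hostile.  The time of the switch depends on the minimal regret itself.  They
  obtained an $\NP$ algorithm for checking an upper bound on the regret when
  $\lambda$ is fixed.
\item When $\lambda$ is part of the input, the switch can come exponentially
  late.  The main theorem of Cadilhac, P\'erez, and van den
  Bogaard~\cite[Theorem~6]{cpb19} is that the question is nonetheless in
  $\coNP^{\NP^\PosSLP}\subseteq\PSPACE$, where the oracle $\PosSLP$ accounts for
  exact arithmetic.  Their algorithm ranges over all switching strategies and,
  for each, guesses a succinct witness of large regret.  To obtain these
  witnesses they develop cycle decompositions, a normal form
  $\alpha\cdot\beta^k\cdot\gamma$ for long paths, and an encoding of histories
  by flows.  To bound the switching times they use a lower bound on nonzero
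  regret from~\cite{hpr16}.  We know of no other proof of the theorem.
\end{enumerate}

We prove this theorem without guessing strategies or witnesses, and so without
any of the tools just listed.  Our contributions are the following:
\begin{enumerate}
\item It suffices to test \emph{one} strategy, whose switching times are read
  off the input bound $r$ (Lemma~\ref{lem:canonical}).  The switching rule comes
  from~\cite{hpr16}, as do the two observations behind it, which are also used
  in~\cite{cpb19}: optimism is forced early on, and pessimism is harmless later.
  The change is to put $r$ in place of the unknown minimal regret.  This makes
  the strategy explicit and its switching times easy to bound.
\item The regret of a switching strategy can be computed deterministically
  (Theorem~\ref{thm:evaluate}).  We follow the actual play and the regretted
  play together in a product graph, and square its $(\max,+)$ matrix.  Such
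  matrix products are a classical tool for deterministic decision
  processes~\cite{pt87}.  For fixed $\lambda$, strategies are also evaluated
  through an auxiliary game in~\cite{hpr16}.
\item The question above is in $\NP^\PosSLP\cap\coNP^\PosSLP$
  (Theorem~\ref{thm:main}), which implies the theorem of~\cite{cpb19}.
  Nondeterminism serves only to solve the ordinary zero-sum game.
\end{enumerate}
The proof takes from the literature only the classical facts on optimality
equations in Lemma~\ref{lem:bellman}, and that $\PosSLP$ is in $\PSPACE$.  The
separate results of~\cite{cpb19} on admissible strategies are neither used nor
reproved.

Section~\ref{sec:prelim} fixes the notation.  Section~\ref{sec:canonical}
reduces the question to a single strategy, and Section~\ref{sec:paths} turns its
evaluation into a path problem.  The algorithms are assembled in
Section~\ref{sec:algos}.

\section{Preliminaries}\label{sec:prelim}

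We work in the model of~\cite{cpb19} and keep most of its notation.

\paragraph{Games and plays.}
A \emph{game} $(V,v_0,V_\exists,E,w,\lambda)$ consists of a finite directed
graph $(V,E)$ without dead ends, an initial vertex $v_0$, the set
$V_\exists\subseteq V$ of Eve's vertices, weights $w\colon E\to\mathbb{Z}$, and
a rational $\lambda\in(0,1)$.  Adam owns the other vertices.  All numbers,
including $\lambda$, are written in binary.  The \emph{value} of a finite or
infinite path is
\[
  \Val(u_0u_1\cdots)\defeq\sum_i\lambda^i\, w(u_i,u_{i+1})\enspace.
\]
A \emph{play} is an infinite path from $v_0$ and a \emph{history} $h$ is a
finite one.  Its \emph{length} $|h|$ is its number of edges.

\paragraph{Strategies.}
A \emph{strategy} of a player selects a successor after each history that ends
in one of that player's vertices.  It is \emph{positional} if it looks only at
the last vertex.  A history or play is \emph{consistent} with a strategy if all
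the moves of that player in it are the selected ones.  We write
$\out(\sigma,\tau)$ for the play consistent with a strategy $\sigma$ of Eve and
a strategy $\tau$ of Adam.

\paragraph{Values.}
The \emph{antagonistic value} $\aVal^v$ is
$\sup_\sigma\inf_\tau\Val(\out(\sigma,\tau))$ in the game started at $v$.  The
\emph{collaborative value} $\cVal^v$ is the supremum of the values of the
infinite paths from $v$.

\begin{lemma}[Classical \cite{shapley53,zp96,puterman}]\label{lem:bellman}
  The vector $(\aVal^v)_{v\in V}$ is the unique solution of
  \[
    x_u=\begin{cases}
      \max_{(u,v)\in E}\ (w(u,v)+\lambda x_v) & \text{if } u\in V_\exists,\\
      \min_{(u,v)\in E}\ (w(u,v)+\lambda x_v) & \text{otherwise.}
    \end{cases}
  \]
  The vector $(\cVal^v)_{v\in V}$ is the unique solution of the same system with
  $\max$ at every vertex.  Both vectors are rational and of polynomial bit size.
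  The second is computable in polynomial time, by linear programming.
\end{lemma}

Fix positional strategies $\swo$ and $\sbo$ of Eve that select maximizing edges
in the first and second system, respectively.  For a history $h$ ending in $v$,
let
\[
  \aVal^h\defeq\Val(h)+\lambda^{|h|}\aVal^v,\qquad
  \cVal^h\defeq\Val(h)+\lambda^{|h|}\cVal^v\enspace.
\]
Along a play, both quantities converge to the value of the play.  By the
equations, no move increases $\cVal^h$, no move of Eve increases $\aVal^h$, and
no move of Adam decreases $\aVal^h$.  Each quantity is unchanged by an edge that
is optimal in its own system.  Hence, for every history $h$:
\begin{enumerate}[label=(V\arabic*),leftmargin=*]
\item Every play extending $h$ has value at most $\cVal^h$.  Equality holds for
  some such play in which Eve follows $\sbo$ from $h$ on.
\item Every play extending $h$ in which Eve follows $\swo$ from $h$ on has value
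  at least $\aVal^h$.
\item If $h$ is consistent with a strategy $\sigma$ of Eve, then some play that
  extends $h$ and is consistent with $\sigma$ has value at most $\aVal^h$.
\end{enumerate}

\paragraph{Regret.}
The \emph{regret} of a strategy $\sigma$ of Eve is the nonnegative number
\[
  \Reg(\sigma)\defeq\sup_{\tau,\sigma'}
  \big(\Val(\out(\sigma',\tau))-\Val(\out(\sigma,\tau))\big)\enspace,
\]
and the \emph{minimal regret} is $\Reg\defeq\inf_\sigma\Reg(\sigma)$.  Let
$\Delta=2\max_{e}|w(e)|/(1-\lambda)$.  If $\sigma$ and $\tilde\sigma$ agree on
histories of length less than $n$, then their outcomes against any $\tau$ share
their first $n$ edges, so
\begin{equation}\label{eq:cont}
  |\Reg(\sigma)-\Reg(\tilde\sigma)|\le\lambda^n\Delta\enspace.
\end{equation}
Regret is thus continuous on the space of Eve's strategies.  That space is a
product of finite sets, hence compact, so the infimum $\Reg$ is attained.

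\paragraph{Switching strategies.}
Given \emph{thresholds} $t\colon V_\exists\to\mathbb{N}\cup\{\infty\}$, a
history $v_0\cdots v_n$ is \emph{switched} if $i\ge t(v_i)$ for some $i\le n$
with $v_i\in V_\exists$.\footnote{Numbering positions from $1$ instead only
shifts the thresholds by one.}  The strategy $\switch{\sigma_1}{t}{\sigma_2}$
plays as $\sigma_2$ on switched histories and as $\sigma_1$ on the others.  When
$\sigma_1$ and $\sigma_2$ are positional, it is a \emph{bipositional switching
strategy}.  It is then encoded by $\sigma_1$, $\sigma_2$, and the thresholds in
binary.

\section{One strategy decides a regret bound}\label{sec:canonical}

This section establishes that (1)~regret can be expressed with two plays and no
strategy of Adam; (2)~for each bound $r$, one explicit strategy meets the bound
if any strategy does.

\subsection{Regret is witnessed by forks}

Once two histories differ, Adam may treat them independently.  The next
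definition and lemma restate this observation of~\cite{hpr16}.

\begin{definition}
  A \emph{fork} of a strategy $\sigma$ of Eve is a pair of plays $(\pi,\pi')$
  such that $\pi$ is consistent with $\sigma$, and either $\pi=\pi'$ or their
  longest common prefix ends in $V_\exists$.  Its \emph{value} is
  $\Val(\pi')-\Val(\pi)$.
\end{definition}

\begin{lemma}\label{lem:fork}
  $\Reg(\sigma)$ is the supremum of the values of the forks of $\sigma$.
\end{lemma}
\begin{proof}
  The forks are exactly the pairs $(\out(\sigma,\tau),\out(\sigma',\tau))$.
  Indeed, two plays consistent with the same $\tau$ cannot part at a vertex of
  Adam.  Conversely, the two plays of a fork never require different moves of
  Adam after the same history.  So some $\tau$ is consistent with both, and we
  let $\sigma'$ follow $\pi'$.\qed
\end{proof}

\subsection{Eve's moves are forced until she can afford to switch}

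Call $g(v)\defeq\cVal^v-\aVal^v\ge0$ the \emph{gap} of $v$.  For a real number
$r\ge0$, define
\[
  t_r(v)\defeq\inf\{n\in\mathbb{N}\mid\lambda^n g(v)\le r\},\qquad
  \sigma^r\defeq\switch{\sbo}{t_r}{\swo}\enspace,
\]
with $\inf\emptyset=\infty$.  Thus $\sigma^r$ switches at the first history $h$
that ends in $V_\exists$ and satisfies $\cVal^h-\aVal^h\le r$.  The
\emph{optipess} strategies of~\cite{cpb19} have this form with $r=\Reg$.

\begin{lemma}\label{lem:canonical}
  For every $r\ge0$, we have $\Reg\le r$ if and only if $\Reg(\sigma^r)\le r$.
\end{lemma}
\begin{proof}
  The ``if'' direction is immediate.  Suppose that $\Reg\le r$.  As the infimum
  is attained, there is a strategy $\sigma$ with $\Reg(\sigma)\le r$.

  We first show that \emph{$\sigma(h)=\sigma^r(h)$ for every unswitched history
  $h$ that ends in $V_\exists$ and is consistent with $\sigma$.}  Otherwise
  $\sigma(h)\ne\sbo(h)$, so the plays given by (V3) and (V1) part at $h$.  They
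  form a fork of $\sigma$ of value at least $\cVal^h-\aVal^h>r$, contradicting
  Lemma~\ref{lem:fork}.

  Now let $(\pi,\pi')$ be a fork of $\sigma^r$; we show that its value is at
  most $r$.  By the above and induction, $\pi$ is consistent with $\sigma$ up to
  and including its shortest switched prefix.  If there is no such prefix, then
  $(\pi,\pi')$ is a fork of $\sigma$ and we are done.  Otherwise, call that
  prefix $h$.  By (V2), $\Val(\pi)\ge\aVal^h$, so it suffices to prove
  $\Val(\pi')\le\aVal^h+r$.
  \begin{itemize}
  \item If $\pi'$ extends $h$, then $\Val(\pi')\le\cVal^h\le\aVal^h+r$, by (V1)
    and because the switch occurs at $h$.
  \item If not, $\pi'$ leaves $\pi$ at a proper prefix of $h$.  Let $\hat\pi$ be
    the play given by (V3) for $h$ and $\sigma$.  Then $\pi'$ leaves $\hat\pi$
    at that same prefix, so $(\hat\pi,\pi')$ is a fork of $\sigma$.  Hence
    $\Val(\pi')\le\Val(\hat\pi)+r\le\aVal^h+r$.\qed
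  \end{itemize}
\end{proof}

\begin{example}
  The following is an instance of a game from~\cite{hpr16}, with $\lambda=1/2$.
  At $v_0$, Eve either quits, earning $1$ at every step from then on, or passes
  to Adam with weight $0$.  Adam either returns to $v_0$ with weight $0$, or
  grants her $10$ at every step from then on.  Here $g(v_0)=10-2=8$.  For every
  $r\in[1/2,2)$, the strategy $\sigma^r$ passes twice and then quits.  In its
  best fork, Adam returns twice and Eve earns $1/8$, whereas quitting at once
  earns $2$.  So $\Reg(\sigma^r)=15/8$ on this whole interval, and
  Lemma~\ref{lem:canonical} gives $\Reg=15/8$.\hfill$\blacksquare$
\end{example}

\section{Best forks are found by repeated squaring}\label{sec:paths}

It remains to evaluate a switching strategy.  We show that (1)~its forks are the
paths of a small graph that changes only at the thresholds; (2)~a long period
without change can be crossed in few operations.

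\subsection{Forks are paths in a graph that rarely changes}

Let $\sigma=\switch{\sigma_1}{t}{\sigma_2}$ be bipositional.  A \emph{state} is
a tuple $(u,u',f,i)\in V\times V\times\{0,1\}\times\{1,2\}$ such that $u=u'$ if
$f=0$.  It records where the two plays are, whether they have parted, and which
of $\sigma_1,\sigma_2$ is in use.  For $n\in\mathbb{N}$, the graph $F_n$ has an
edge
\[
  (u,u',f,i)\longrightarrow(v,v',f',i')
  \quad\text{of weight}\quad w(u',v')-w(u,v)
\]
whenever $(u,v)$ and $(u',v')$ are in $E$ and:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $f'=1$ iff $f=1$ or $v\ne v'$;
\item $i'=2$ iff $i=2$, or $u\in V_\exists$ and $n\ge t(u)$;
\item if $u\in V_\exists$, then $v=\sigma_{i'}(u)$;
\item if $u\notin V_\exists$ and $f=0$, then $v=v'$.
\end{enumerate}
This graph has no dead ends, and it depends on $n$ only through the set
$\{u\in V_\exists\mid t(u)\le n\}$.  A \emph{run from time $T$} is a sequence of
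states $q_0q_1\cdots$ in which each $(q_n,q_{n+1})$ is an edge of $F_{T+n}$.  If
that edge has weight $w_n$, the \emph{value} of the run is
$\sum_n\lambda^n w_n$.

\begin{lemma}\label{lem:runs}
  $\Reg(\sigma)$ is the supremum of the values of the runs from time $0$ that
  start in $(v_0,v_0,0,1)$.
\end{lemma}
\begin{proof}
  Given a pair of plays $(\pi,\pi')$ as the first two components, (a) and (b)
  determine the other two.  At step $n$, we have $f=0$ iff the prefixes of
  length $n$ of the two plays are equal, and $i'=2$ iff that of $\pi$ is
  switched.  So (c) says that $\pi$ is consistent with $\sigma$, and (d) says
  that the plays do not part at a vertex of Adam.  These runs are therefore in
  bijection with the forks of $\sigma$, and the bijection preserves values.
  Apply Lemma~\ref{lem:fork}.\qed
\end{proof}

\subsection{Long paths take few operations}

In a weighted graph on a vertex set $Q$, let $M_k(p,q)$ be the largest value of
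a path from $p$ to $q$ with exactly $k$ edges, or the symbol $-\infty$ if there
is none.

\begin{lemma}\label{lem:square}
  For $k\ge1$, the matrix $M_k$ and the number $\lambda^k$ can be computed with
  $O(|Q|^3\log(k+1))$ additions, multiplications, and comparisons.
\end{lemma}
\begin{proof}
  The matrix $M_1$ lists the edge weights.  Cutting a path after $a$ edges gives
  \[
    M_{a+b}(p,q)=\max_{s\in Q}\big(M_a(p,s)+\lambda^a M_b(s,q)\big)\enspace.
  \]
  So $O(|Q|^3)$ operations take $(M_a,\lambda^a)$ to $(M_{2a},\lambda^{2a})$ or
  to $(M_{a+1},\lambda^{a+1})$.  Now follow the binary digits of $k$.\qed
\end{proof}

\section{The complexity of regret, revisited}\label{sec:algos}

The numbers in Lemma~\ref{lem:square} can have exponentially many bits, so we
store them as \emph{circuits}, built from the constant $1$ with binary gates
$+,-,\times$.  A circuit with $s$ gates computes integers of absolute value at
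most $2^{2^s}$.  The problem $\PosSLP$ asks whether the output of a circuit is
positive.  Allender et al.~\cite{abkm09} proved that it lies in the counting
hierarchy, and thus in $\PSPACE$.

As in~\cite{abkm09}, we represent each rational by two gates of one growing
circuit, a numerator and a positive denominator.  A sum, a difference, a
product, or a division by a positive number appends $O(1)$ gates, and a
comparison is a $\PosSLP$ query.  With this oracle, polynomially many such
operations take polynomial time.

\begin{theorem}\label{thm:evaluate}
  Given a game and a bipositional switching strategy $\sigma$, a circuit for
  $\Reg(\sigma)$ can be computed in polynomial time with a $\PosSLP$ oracle.  In
  particular, the following is in $\Ptime^\PosSLP$:
  \decision{A game, a bipositional switching strategy $\sigma$, a rational $r$}
           {Is $\Reg(\sigma)>r$?}
\end{theorem}
\begin{proof}
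  List $0$ and the finite thresholds as $0=T_0<\cdots<T_m$, where $m\le|V|$.
  Let $x_j(p)$ be the supremum of the values of the runs from time $T_j$ that
  start in $p$.  The graph is constant from time $T_m$ on, so $x_m$ is the
  vector of collaborative values of $F_{T_m}$, which Lemma~\ref{lem:bellman}
  provides.  For $j<m$, a run from time $T_j$ takes its first $k=T_{j+1}-T_j$
  steps in $F_{T_j}$.  With $M_k$ computed in that graph by
  Lemma~\ref{lem:square},
  \[
    x_j(p)=\max_{q}\big(M_k(p,q)+\lambda^k x_{j+1}(q)\big)\enspace.
  \]
  We thus obtain $x_{m-1},\dots,x_0$ with polynomially many operations.  By
  Lemma~\ref{lem:runs}, $\Reg(\sigma)=x_0(v_0,v_0,0,1)$.\qed
\end{proof}

The main theorem follows by applying this to $\sigma^r$.

\begin{theorem}\label{thm:main}
  The problem below is in $\NP^\PosSLP\cap\coNP^\PosSLP$, and hence in
  $\coNP^{\NP^\PosSLP}$ and in $\PSPACE$:
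  \decision{A game, a rational $r$ in binary or as a circuit}
           {Is $\Reg>r$?}
  \noindent It is in $\Ptime^\PosSLP$ if the antagonistic values are supplied
  with the game.
\end{theorem}
\begin{proof}
  Guess the antagonistic values and check the equations of
  Lemma~\ref{lem:bellman}, rejecting if they fail.  Exactly one vector passes,
  and what follows is deterministic.  The same guess therefore serves for the
  problem and for its complement.

  If $r<0$, the answer is yes.  Otherwise, compute $\sbo$, $\swo$, and the gaps.
  The threshold $t_r(v)$ is $0$ if $g(v)=0$, and $\infty$ if $g(v)>0=r$.  In the
  remaining case, $g(v)/r$ has a circuit of polynomial size $s$, so
  $g(v)/r\le2^{2^s}$.  If $d$ is the denominator of $\lambda$, then
  $\lambda^d\le(1-1/d)^d\le1/2$.  Hence $t_r(v)\le d\cdot2^s$, and binary search
  finds $t_r(v)$ with polynomially many operations.

  We now have $\sigma^r$.  By Lemma~\ref{lem:canonical}, the answer is yes iff
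  $\Reg(\sigma^r)>r$, which Theorem~\ref{thm:evaluate} decides.\qed
\end{proof}

Theorems~\ref{thm:evaluate} and~\ref{thm:main} strengthen Theorems~5 and~6
of~\cite{cpb19}.  A further binary search computes $\Reg$ itself and strengthens
their Theorem~7.

\begin{theorem}\label{thm:exact}
  Given a game and its antagonistic values, a circuit for $\Reg$ and a strategy
  attaining it can be computed in polynomial time with a $\PosSLP$ oracle.
  Consequently, the following is in $\NP^\PosSLP\cap\coNP^\PosSLP$:
  \decision{A game, a bipositional switching strategy $\sigma$}
           {Is $\Reg(\sigma)=\Reg$?}
\end{theorem}
\begin{proof}
  Write $R=\Reg$ and $U=\{v\in V_\exists\mid g(v)>0\}$.  By
  Lemma~\ref{lem:canonical}, $\Reg(\sigma^R)=R$.  Compute $R_0=\Reg(\sigma^0)$.
  If $R_0=0$, then $\sigma^0$ is optimal.  The same holds if $U=\emptyset$,
  since then $\sigma^R=\sigma^0$.  Assume that neither is the case; then $R>0$
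  by Lemma~\ref{lem:canonical}.

  We first bound the search.  Let $u\in U$ have the least gap, and let
  $n=t_R(u)$.  The thresholds $t_0$ and $t_R$ are both at least $n$ on $U$ and
  both $0$ elsewhere.  So $\sigma^0$ and $\sigma^R$ agree on histories of length
  less than $n$, and~\eqref{eq:cont} gives
  \[
    R_0\le R+\lambda^n\Delta\le R\,(1+\Delta/g(u))\enspace.
  \]
  Thus $R\ge\rho$, where $\rho=R_0/(1+\Delta/g(u))$ is positive and has a
  circuit of polynomial size.

  For $v\in U$, let $n_v$ be the least natural number with
  $R>\lambda^{n_v}g(v)$.  It is at most $t_\rho(v)+1$, which has polynomially
  many bits by the proof of Theorem~\ref{thm:main}.  Binary search using that
  theorem therefore finds $n_v$, and $t_R(v)\in\{n_v-1,n_v\}$.  Now
  $r^*=\max_{v\in U}\lambda^{t_R(v)}g(v)$ is the largest number
  $\lambda^k g(v)$, with $k\in\mathbb{N}$ and $v\in U$, that is at most $R$.
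  Hence $t_{r^*}=t_R$ and $\sigma^{r^*}$ is optimal.  Since $r^*$ is among the
  numbers $\lambda^{n_v-1}g(v)$ and $\lambda^{n_v}g(v)$ for $v\in U$, we
  evaluate $\sigma^r$ for each of these and keep the best.

  For the decision problem, guess and check the antagonistic values as before,
  then compare the circuits for $\Reg(\sigma)$ and $\Reg$.\qed
\end{proof}

\begin{remark}
  A recent preprint removes the one remaining guess.  Building on work of
  OpenAI, Asadi et al.~\cite[Theorem~1.1(3)]{acit26} approximate the values of
  stochastic reachability games within $2^{-a}$, in time polynomial in $a$ and
  the size of the game.  Rescale our weights affinely into $[0,1]$.  Let each
  edge $e$ lead to its endpoint with probability $\lambda$, to a target with
  probability $(1-\lambda)w(e)$, and to a losing sink otherwise.  The value at
  $v$ is then $(1-\lambda)\aVal^v$, a rational of polynomial size, which
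  continued fractions recover from the approximation.  Granting that result, all
  three problems above are in $\Ptime^\PosSLP$.  Our theorems do not depend on
  it.
\end{remark}

\section{Conclusion}

A bound on regret dictates Eve's moves until she can safely turn to worst-case
play.  Testing the bound therefore amounts to evaluating one strategy, which is
a best-path problem that repeated squaring solves.  This proves the theorem of
Cadilhac, P\'erez, and van den Bogaard with one alternation fewer.

We have not removed the cost of exact arithmetic.  On this point, the witnesses
of~\cite{cpb19} give information that our proof does not: they show that signs
of sparse polynomials at $\lambda$ suffice, whereas we query general circuits.
We leave open whether Theorem~\ref{thm:main} holds with no oracle at all.

\end{document}
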